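# Stationary one-dimensional Markov random fields are Markov chains: a proof by exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandgotia, Han, Marcus, Meyerovitch and Pavlov proved that every stationary finite-valued Markov random field on $\mathbb Z$ is a Markov chain, with no positivity or mixing assumption. We give a half-page proof from the definitions. Two independent copies of the process that agree once must agree again, and their paths can be exchanged between two times of agreement. The same proof covers countable alphabets.

## 1. The theorem

Let $\Sigma$ be a finite or countable alphabet, and let $X=(X_n)_{n\in\mathbb Z}$ be a stationary $\Sigma$-valued process. The symbols $a,b$ denote letters, and $s,t,u,v,w,z$ denote finite words, possibly the empty word $\varnothing$. For an interval $I$ of integers, $X_I$ is the word read on $I$. Put
$$p(w)=\mathbb P\big(X_{[1,|w|]}=w\big).$$
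By stationarity, this is the probability of reading $w$ on any given interval of length $|w|$.

We use the definitions of [1]. The process is a **Markov random field** if, for all $i<j$,
$$
\mathbb P\big(X_{(i,j)}=w \,\big|\, X_{[i-|u|,\,i]}=ua,\ X_{[j,\,j+|z|]}=bz\big)
=\mathbb P\big(X_{(i,j)}=w \,\big|\, X_i=a,\ X_j=b\big)
\tag{F}
$$
whenever the conditioning event on the left has positive probability.

It is a **Markov chain** if $p(uav)/p(ua)=p(av)/p(a)$ whenever $p(ua)>0$. Equivalently,
$$
p(uav)\,p(a)=p(av)\,p(ua)\qquad\text{for all }u,a,v.
\tag{M}
$$

**Theorem.** *A stationary process on $\mathbb Z$ with a finite or countable alphabet is a Markov random field if and only if it is a Markov chain.*

### Previous results

For finite alphabets with full support, the result is classical [3, Corollary 3.9]. Versions under a mixing hypothesis follow from [3, Theorems 10.25 and 10.35], as noted in [1]. For countable alphabets, Kesten [5] proved it for fields specified by a strictly positive matrix, settling a conjecture of Spitzer.

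For finite alphabets with no further assumption, it is the main theorem of Chandgotia, Han, Marcus, Meyerovitch and Pavlov [1, Theorem 4.1]. Theirs is the simplest proof of that statement that I know of. It has four stages.

1. The support is a topological Markov field, and every such shift space is sofic.
2. A non-wandering sofic shift has dense periodic points. This is used to show that the support is a finite union of irreducible topological Markov chains.
3. On each component, widely spaced blocks, chosen using the period and the index of primitivity, form a fully supported Markov random field.
4. The classical full-support theorem and convergence to equilibrium are applied to that field, and a subsequential limit gives the Markov property.

### What is new

The proof below needs none of these stages. It does not analyse the support, use the full-support case, or quote any theorem. It consists of one identity, one recurrence observation and one summation.

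It also proves more. The alphabet may be countably infinite with no positivity assumption, a case that I have not found in the literature. Section 3 derives Kesten's theorem and a continuous-time version, and discusses a conflicting remark in [1] about countable alphabets.

Two ideas should be credited. Exchanging independent copies of a Markov field on a finite region of disagreement is the device behind van den Berg's uniqueness criterion [6]. A topological form of recurrence and exchange for pairs appears in [1, Theorem 3.11, (d)⇒(e)], where it determines which words have positive probability. The point here is that stopping at the *first* renewed agreement gives a partition. Summing over that partition determines the probabilities themselves.

## 2. Proof

Assume (F). Fix $u,a,v$ and put $m=|v|$. We prove (M).

**Step 1: exchange.** For every letter $b$ and all words $w,w'$ of equal length,
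$$
p(uawb)\,p(aw'b)=p(awb)\,p(uaw'b). \tag{1}
$$
Indeed, put $n=|w|+1$ and
$$\alpha=\mathbb P(X_{[-|u|,0]}=ua,\ X_n=b),\qquad \beta=\mathbb P(X_0=a,\ X_n=b)\ge\alpha .$$
If $\alpha=0$, both sides of (1) vanish. Otherwise (F), with $z=\varnothing$, says that $p(uawb)=\frac{\alpha}{\beta}\,p(awb)$, and likewise for $w'$. This gives (1).

**Step 2: recurrence.** Let $Y$ be an independent copy of $X$. The events
$$\{X_k=Y_k,\text{ and }X_n\ne Y_n\text{ for all }n>k\},\qquad k\in\mathbb Z,$$
are disjoint. They are equally likely because $(X,Y)$ is stationary, so each has probability zero. (This is Poincaré's argument.) Hence
$$T=\inf\{n>m: X_n=Y_n\}$$
is almost surely finite on the event $\{X_0=Y_0\}$.

**Step 3: summation.** For any words $s,t$, split the event
$$\{X_{[-|s|,m]}=sav,\ \ Y_{[-|t|,0]}=ta\}$$
according to the value $(w,w',b)$ of $(X_{(0,T)},Y_{(0,T)},X_T)$, which is almost surely defined there by Step 2. This value ranges over the countable set
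$$
S=\{(w,w',b):\ |w|=|w'|,\ \ w\text{ begins with }v,\ \ w_i\neq w'_i\text{ for }m<i\le |w|\},
$$
which does not depend on $s$ or $t$. The piece indexed by $(w,w',b)\in S$ is exactly
$$\{X_{[-|s|,\,|w|+1]}=sawb,\ \ Y_{[-|t|,\,|w|+1]}=taw'b\},$$
because these conditions force $T=|w|+1$. By independence,
$$
p(sav)\,p(ta)=\sum_{(w,w',b)\in S}p(sawb)\,p(taw'b). \tag{2}
$$
By (1), the right side of (2) is the same for $(s,t)=(u,\varnothing)$ as for $(s,t)=(\varnothing,u)$. Therefore $p(uav)\,p(a)=p(av)\,p(ua)$, which is (M).

**The converse** is standard. Assume (M), and suppose that the conditioning event on the left of (F) has positive probability. Two applications of (M) give
$$p(uawbz)=\frac{p(ua)\,p(bz)}{p(a)\,p(b)}\;p(awb).$$
The fraction is positive and does not depend on $w$. Dividing each side by its sum over all $w$ of length $j-i-1$ gives (F). ∎

## 3. Consequences and limits

Nothing in this section is needed for the proof above.

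### Continuous time

Stationarity was used only in Step 2 and in the notation $p(\cdot)$. For a non-stationary process, read each word in (1), (2) and (M) with its displayed letter $a$ at time $0$. Steps 1 and 3 then prove the following.

**Proposition.** *Let $Z$ be a countable-valued process on $\mathbb Z$ satisfying* (F), *and let $Z'$ be an independent copy. Suppose that, almost surely on $\{Z_0=Z'_0\}$, we have $Z_n=Z'_n$ for infinitely many $n>0$. Then $(Z_n)_{n<0}$ and $(Z_n)_{n>0}$ are conditionally independent given $Z_0$.*

This yields the continuous-time result [1, Proposition 5.4] without its assumptions of a finite alphabet, ergodicity and right-continuous paths.

**Corollary 1.** *Let $(X_\tau)_{\tau\in\mathbb R}$ be stationary and countable-valued. Suppose that, for all $\sigma<\tau$, the variables indexed by $(\sigma,\tau)$ and those indexed by $\mathbb R\setminus[\sigma,\tau]$ are conditionally independent given $(X_\sigma,X_\tau)$. Then $X$ is Markov.*

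*Proof.* Let $E\subset\mathbb R$ be finite. List $E\cup\mathbb Z$ in increasing order as $(\tau_i)_{i\in\mathbb Z}$, with $\tau_0=0$. Then $Z_i=X_{\tau_i}$ satisfies (F). Step 2, applied to the stationary sequence $(X_n)_{n\in\mathbb Z}$, verifies the recurrence hypothesis of the Proposition. So the variables at the negative times of $E$ and those at its positive times are conditionally independent given $X_0$. Since $E$ is arbitrary, $X$ has the Markov property at time $0$, and by stationarity at every time. ∎

### Kesten's theorem

Let $Q$ be a strictly positive matrix on a countable set $\Sigma$ such that $Q^2$ has finite entries. Let $\mathcal G_0(Q)$ be the set of stationary laws on $\Sigma^{\mathbb Z}$ that are positive on all cylinders and satisfy
$$
\mathbb P(X_0=a\mid X_k,\ k\ne0)=\frac{Q(X_{-1},a)\,Q(a,X_1)}{Q^2(X_{-1},X_1)}\quad\text{a.s., for all }a\in\Sigma. \tag{3}
$$

**Corollary 2 (Kesten [5]).** *The set $\mathcal G_0(Q)$ is empty or consists of a single law, which is a Markov chain.*

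*Proof.* Take a law in $\mathcal G_0(Q)$. By (3), the ratio $p(x_0\cdots x_n)/\prod_{i=1}^nQ(x_{i-1},x_i)$ is unchanged when one interior letter is changed. It therefore depends only on $n,x_0,x_n$. As functions of a word $w$ of fixed length, both $p(uawbz)$ and $p(awb)$ are thus proportional to the product of the entries of $Q$ along $awb$. This gives (F).

By the Theorem, the law is a stationary Markov chain. Its transition probabilities are positive, so it is ergodic, as is every irreducible stationary chain. Finally, $\mathcal G_0(Q)$ is convex, and the average of two distinct stationary laws is never ergodic. ∎

### Neither hypothesis can be dropped

If any two coordinates of a process determine its whole path, the process is trivially a Markov random field. Both examples below are of this kind.

*Stationarity.* Let $\xi$ be a fair bit. Put $X_0=0$ and $X_n=\xi$ for $n\neq0$. Any two coordinates determine $\xi$, but $X_{-1}$ and $X_1$ are dependent given $X_0$.

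*Countability.* For real-valued processes, read (F) and (M) as conditional independence statements. Take the classical cosine process $X_n=A\cos n+B\sin n$, with $A,B$ independent standard Gaussians (compare [4]). It is stationary, since its covariance is $\cos(j-i)$. Any two coordinates determine $(A,B)$, since $\sin(j-i)\ne0$ for distinct integers $i,j$. But $X_{\pm1}=A\cos1\pm B\sin1$ are dependent given $X_0=A$.

### A conflicting remark in the literature

Sections 1 and 2.1 of [1] state, citing [3, Corollary 11.33], that some stationary countable-valued Markov random field is not a Markov chain. The introduction of [2] repeats this. The Theorem shows that no such stationary probability measure exists, and Kesten's theorem already excludes one in any class $\mathcal G_0(Q)$. I have not checked the cited example, and presume that it is not shift-invariant. The remark plays no part in the proofs of [1].

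## References

Results in [1] are numbered as in the arXiv version. Results in [3] are numbered as they are cited in [1].

[1] N. Chandgotia, G. Han, B. Marcus, T. Meyerovitch and R. Pavlov, *One-dimensional Markov random fields, Markov chains and topological Markov fields*, Proc. Amer. Math. Soc. **142** (2014), 227–242. arXiv:1112.4240.

[2] N. Chandgotia and T. Meyerovitch, *Markov random fields, Markov cocycles and the 3-colored chessboard*, arXiv:1305.0808.

[3] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, Berlin, 1988.

[4] B. Jamison, *Reciprocal processes: the stationary Gaussian case*, Ann. Math. Statist. **41** (1970), 1624–1630.

[5] H. Kesten, *Existence and uniqueness of countable one-dimensional Markov random fields*, Ann. Probab. **4** (1976), 557–569.

[6] J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. **152** (1993), 161–166.
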